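\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CS}[1]{\mathrm{CS}_{\mathrm{#1}}}

\begin{document}

\centerline{{\huge Simpler chemical systems with provable chaos}}
\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}: The simplest known chaotic three-dimensional quadratic chemical dynamical systems (CDSs) were found numerically by Plesa and Sprott. Those with $6$ monomials have at least $4$ quadratic ones. Their chemical reaction networks (CRNs) have either at least $5$ reactions or at least $3$ quadratic reactions. Plesa and Sprott proposed that these counts cannot be lowered. In this paper, we lower both with a single system. We prove that a CDS with $6$ monomials, $3$ of them quadratic, whose CRN has $4$ reactions, $2$ of them quadratic, has horseshoes and strange attractors. It follows that the least numbers of monomials and of reactions that allow chaos in three species are exactly $6$ and $4$. We also prove chaos in two CDSs with $7$ monomials: one has a unique equilibrium, which is stable, and in the other every equation factorizes. These systems refute assertions in four of the seven problems posed by Plesa and Sprott. The proofs use no computer assistance.

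\section{Introduction}
An autonomous polynomial \emph{dynamical system} (DS) needs three variables and a nonlinear term to be chaotic. The simplest chaotic DSs are therefore sought among the three-dimensional quadratic ones. Such a system is labelled $(M,M_2)$ if its equations contain $M$ monomials in total, of which $M_2$ are quadratic. The Lorenz system~\cite{Lorenz} has the label $(7,2)$, the R\"ossler system~\cite{Rossler} has $(7,1)$, and Sprott~\cite{Sprott} found chaos with $(5,1)$.

The question is harder for \emph{chemical dynamical systems} (CDSs), which are the rate equations of mass-action \emph{chemical reaction networks} (CRNs)~\cite{Janos}. A reaction can consume only its own reactants, so every negative monomial in the equation for a concentration must be divisible by that concentration. A CRN is labelled $(R,R_2)$ if it has $R$ reactions, of which $R_2$ are quadratic, i.e.\ have two reactant molecules.

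A classical chaotic example is the minimal Willamowski--R\"ossler system~\cite{WR}, a $(9,6)$ CDS with a $(7,4)$ CRN. By mapping non-chemical systems into chemical ones, Plesa~\cite{Plesa} obtained a $(10,3)$ CDS, and also an $(11,5)$ CDS with a $(9,4)$ CRN whose only equilibrium is stable. The best counts known to us are due to Plesa and Sprott~\cite{PS}. They proved that chaos in the positive orthant requires $6$ monomials, and detected it by a computer search in $(6,4)$ and $(7,2)$ CDSs, and in $(4,3)$ and $(5,2)$ CRNs. The evidence for chaos in these systems is numerical. The rigorous results surveyed in~\cite{Plesa} concern more species, higher degree or, with computer assistance, the Willamowski--R\"ossler system.

Are there simpler chaotic systems that the search missed? Problems 5.5 and 5.6 of~\cite{PS} ask for proofs that, among others, no $(6,3)$ CDS and no $(4,2)$ CRN has a chaotic set. In this paper, we show that system $\CS{A}$ from Table~\ref{tab:one} is a counterexample to both statements, see Theorem~\ref{thm:A}. It has horseshoes, and it has strange attractors for a positive-measure set of values of one rate coefficient. Together with the elementary Theorem~\ref{thm:lower}, this shows that $6$ monomials and $4$ reactions are the exact minima. System $\CS{B}$ has a strange attractor although its only equilibrium is stable, see Theorem~\ref{thm:B}. This improves the labels $(11,5)$ and $(9,4)$ from~\cite{Plesa} to $(7,3)$ and $(5,2)$, and refutes the first assertion of~\cite[Problem 5.7]{PS}. System $\CS{C}$ has a horseshoe although all of its equations factorize, see Theorem~\ref{thm:C}. This refutes~\cite[Problem 5.4]{PS}.

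\begin{table}[htbp]
\centering\small
\caption{\emph{Three chemical systems with chaos.} The labels of the CDS and of the CRN are given under each name.}
\label{tab:one}
\smallskip
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c l l l}
\hline\hline
System & CDS & CRN & Proved behavior\\
\hline
$\CS{A}$ & $\dot x=y-\gamma xz$ & $2X\xrightarrow{\alpha}2X+Y$, \ $Y\xrightarrow{1}X$, & horseshoes,\\
$(6,3)$ & $\dot y=\alpha x^2-y$ & $X+Z\xrightarrow{\gamma}2Z$, \ $Z\xrightarrow{\gamma}\varnothing$ & strange attractors\\
$(4,2)$ & $\dot z=\gamma xz-\gamma z$ & & \\
\hline
$\CS{B}$ & $\dot x=\kappa+y-\gamma xz$ & the reactions of $\CS{A}$, & the same, with a\\
$(7,3)$ & $\dot y=\alpha x^2-y$ & and $\varnothing\xrightarrow{\kappa}X$ & unique equilibrium,\\
$(5,2)$ & $\dot z=\gamma xz-\gamma z$ & & which is stable\\
\hline
$\CS{C}$ & $\dot x=x(\alpha x+y-\gamma z)$ & $2X\xrightarrow{\alpha}3X$, \ $X+Y\xrightarrow{1}2X$, & horseshoes\\
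$(7,6)$ & $\dot y=x(\beta\gamma z-y)$ & $X+Z\xrightarrow{\beta\gamma}X+Y+Z$, & \\
$(5,4)$ & $\dot z=\gamma z(x-1)$ & $X+Z\xrightarrow{\gamma}2Z$, \ $Z\xrightarrow{\gamma}\varnothing$ & \\
\hline\hline
\end{tabular}
\end{table}

Up to coefficients, $\CS{A}$ is system $\CS{3}$ of~\cite{PS} with the monomial $y^2$ replaced by $y$. We study it for small $\alpha$ and large $\gamma$, when $z$ fires in short spikes, each of which depletes $x$. The spikes grow in size until one of them leaves enough $y$ behind to trigger an early, small spike, and the process then restarts. We show that the return map of this cycle, after rescaling, tends to the quadratic map. The reduction for large $\gamma$ is a version of the entry--exit method~\cite{DMS,Hsu,HsuRuan}. The idea of rescaling a return map to the quadratic family comes from the theory of homoclinic tangencies~\cite{PT}.

Section~\ref{sec:background} contains definitions and two known theorems on planar maps. In Section~\ref{sec:theory}, we prove the lower bounds and the reduction for large $\gamma$. We treat the three systems in Section~\ref{sec:examples}, with one estimate deferred to Appendix~\ref{app:flight}. Section~\ref{sec:discussion} lists what remains open.

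\section{Background}\label{sec:background}
In this section, we fix the terminology, which follows~\cite{PS}, and state the results that we quote.

\textbf{Notation}. We write $\mathbb{R}^3_{\ge}$ and $\mathbb{R}^3_{>}$ for the non-negative and positive orthants. A dot denotes $\dd/\dd t$.

\textbf{Dynamical systems}. A polynomial DS
\begin{equation}\label{eq:DS}
\dot{\mathbf{x}}=\mathbf{f}(\mathbf{x}),\qquad \mathbf{x}=(x_1,x_2,x_3)=(x,y,z),
\end{equation}
is a CDS if $x_i$ divides every monomial of $f_i$ that has a negative coefficient. Both orthants are then forward invariant. A reaction $\sum_i\nu_iX_i\xrightarrow{k}\sum_i\nu_i'X_i$ contributes the term $k(\nu_i'-\nu_i)x^{\nu_1}y^{\nu_2}z^{\nu_3}$ to $f_i$, and has degree $\nu_1+\nu_2+\nu_3$. All reactions in Table~\ref{tab:one} are canonical or fused in the sense of~\cite[Appendix A]{PS}, so the labels are counted exactly as there.

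\textbf{Chaos}. In~\cite{PS}, a chaotic set is a compact invariant set that is irreducible and sensitive to initial conditions. We make this precise in the usual way.

\begin{definition}\label{def:chaos} $($\textbf{Chaotic set}$)$
A compact invariant set, other than an equilibrium or a periodic orbit, is \emph{chaotic} if it contains a dense forward trajectory with a positive Lyapunov exponent. It is a \emph{strange attractor} if, in addition, the set of points attracted to it has non-empty interior.
\end{definition}

This is the notion of attractor used in~\cite{MV,Viana}; it does not require the basin to contain a full neighborhood of the set. We obtain chaotic sets from return maps. The first tool is a special case of the Conley--Moser theorem, see~\cite[Section 2.3]{Wiggins}. Its cone conditions hold because one entry of the Jacobian matrix exceeds $1$ in modulus and the other three are small.

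\begin{theorem}\label{thm:CM}
Let $f$ be $C^1$, with $|f'|>1$, on disjoint compact intervals $J_0$ and $J_1$. Assume that the interior of $f(J_0)$ contains $J_0\cup J_1$, and that the interior of $f(J_1)$ contains $J_0$. Then every embedding of $(J_0\cup J_1)\times[-1,1]$ into the plane that is sufficiently $C^1$-close to $(v,w)\mapsto(f(v),0)$ has a compact hyperbolic invariant set, on which it is conjugate to the shift on two-sided $0$--$1$ sequences without consecutive ones.
\end{theorem}

When the embedding is a return map, we call the union of the trajectories through this set a \emph{horseshoe}. It is a chaotic set with positive topological entropy and dense periodic orbits, and it persists under small perturbations.

The second tool is due to Mora and Viana~\cite{MV}, who extended the work of Benedicks and Carleson~\cite{BC}. We use the version for quadratic-like families in~\cite{Viana}.

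\begin{theorem}\label{thm:MV}
Let $P_\mu$, $\mu\in[1,3]$, be a smooth family of embeddings of $[-4,4]^2$ into the plane that is sufficiently $C^3$-close, as a function of $(v,w,\mu)$, to $(1-\mu v^2,0)$. Then, for a set of $\mu$ of positive Lebesgue measure, $P_\mu$ has a compact invariant set whose basin has non-empty interior, and which contains a dense forward orbit along which $\|DP_\mu^n\|$ grows exponentially.
\end{theorem}

When $P_\mu$ is a return map, the trajectories through this set form a strange attractor.

\section{Theory}\label{sec:theory}
In this section, we first record three elementary obstructions to chaos. Part (i) extends the three-dimensional case of the bound in~\cite[Theorem 3.1]{PS} to the closed orthant. Part (ii) uses a standard rank argument, see e.g.~\cite{BB}. Part (iii) uses the classical projection of a homogeneous vector field.

\begin{theorem}\label{thm:lower} $($\textbf{Lower bounds}$)$
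A \emph{CDS}~\eqref{eq:DS} has no chaotic set in $\mathbb{R}^3_{\ge}$ if \emph{(i)} it has at most $5$ monomials, or \emph{(ii)} it is generated by at most $3$ reactions, or \emph{(iii)} all of its monomials are quadratic.
\end{theorem}

\begin{proof}
Let the forward trajectory of $\mathbf{x}_0$ be dense in a compact invariant set. Then $\mathbf{x}(-1)$ lies on this trajectory or in its $\omega$-limit set, so $\mathbf{x}_0$ is recurrent. We show that $\mathbf{x}_0$ is stationary or periodic. For recurrent points of planar systems, this holds by the Poincar\'e--Bendixson theorem.

(i) Some $f_i$ has at most one monomial. Hence $x_i(t)$ is monotone and, by recurrence, constant. The other two variables then solve a planar system.

(ii) If the reaction vectors do not span $\mathbb{R}^3$, then the trajectory lies in an invariant plane. Otherwise they form a basis. The coordinates of $\mathbf{x}(t)$ in this basis are non-decreasing, and therefore constant.

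(iii) Let $\mathbf{x}_0\ne\mathbf{0}$, $s=x+y+z$, $\mathbf{r}=\mathbf{x}/s$ and $\dd\tau=s\,\dd t$. Then $\dd\mathbf{r}/\dd\tau=\mathbf{f}(\mathbf{r})-\mathbf{r}\sum_if_i(\mathbf{r})$ is a planar system for which $\mathbf{r}(0)$ is recurrent. Hence $\mathbf{x}(T)=\lambda\mathbf{x}_0$ for some $T,\lambda>0$. By homogeneity, the trajectory runs successively through the arcs $\lambda^n\mathbf{x}([0,T])$, $n\ge0$. Recurrence forces $\lambda=1$.
\end{proof}

\textbf{The spike map}. Let $\varphi(x)=x-\ln x$. For $x>1$, let $\iota(x)\in(0,1)$ be the other solution of $\varphi(\iota)=\varphi(x)$, and put
\[
G(x)=\frac{1}{\iota(x)},\qquad \Lambda(x)=\frac{x-1}{1-\iota(x)},\qquad g(\ell)=\ln G(e^{\ell}).
\]

\begin{lemma}\label{lem:iota}
For $x>1$ we have $xG'/G=\Lambda$, $\iota''>0$, and
\begin{equation}\label{eq:iota}
G(x)>x,\qquad \max(1,x-1)<\Lambda(x)<x,\qquad xe^{-x}<\iota(x)<xe^{1-x}.
\end{equation}
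For each $A>1$ there are $c,C>0$ such that, for every $a\ge A$, the function $g$ extends holomorphically to $|\ell-\ln a|<c$ with $|g'|,|g''|\le Ca$. There, $|\iota(x)|\le e|xe^{-x}|$ for $x=e^\ell$.
\end{lemma}

\begin{proof}
The inequality $2\ln x<x-1/x$ gives $\varphi(1/x)<\varphi(x)$. For $x<2$, the inequality $\ln(x/(2-x))>2(x-1)$ gives $\varphi(2-x)>\varphi(x)$. As $\varphi$ decreases on $(0,1)$, we get $2-x<\iota<1/x$. Together with $\iota=xe^{-x}e^{\iota}$, this proves~\eqref{eq:iota}. Differentiation gives
\[
\iota'=-\frac{\iota\Lambda}{x}<0,\qquad (\ln|\iota'|)'=\frac{1-\Lambda^2}{x(x-1)}<0,
\]
so $xG'/G=\Lambda$ and $\iota''>0$.

Next, $\iota(x)=\mathcal{T}(xe^{-x})$, where $\mathcal{T}(\zeta)=\sum_{n\ge1}n^{n-1}\zeta^n/n!$ is holomorphic with $|\mathcal{T}|<1$ for $|\zeta|<1/e$. If $c$ is small, then $|xe^{-x}|<1/e$ whenever $|\ln(x/a)|<2c$ and $a\ge A$. On this disc, $g(\ell)=e^\ell-\ell-\iota(e^\ell)=O(a)$, and Cauchy's estimates complete the proof.
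\end{proof}

\textbf{Flights and jumps}. Systems $\CS{A}$ and $\CS{C}$ have the form
\begin{equation}\label{eq:spiking}
\dot x=F(x,y;\alpha)-\gamma xz,\qquad
\dot y=K(x,y;\alpha)+\beta\gamma xz,\qquad
\dot z=\gamma z(x-1),
\end{equation}
with polynomials $F,K$ and a constant $\beta\ge0$. A \emph{flight} is a solution of
\begin{equation}\label{eq:flight}
\dot x=F,\qquad \dot y=K,\qquad \dot u=x-1,
\end{equation}
that starts with $u=0$ at a \emph{take-off point} $(x,y)$ with $x<1$, and ends at the \emph{landing point} $(\bar x,\bar y)$ where $u$ returns to $0$. We consider only flights along which $F>0$. Then $\ddot u>0$, so $\bar x>1$ and the landing is transversal. Each flight is followed by the \emph{jump}
\begin{equation}\label{eq:jump}
(\bar x,\bar y)\mapsto\bigl(\iota(\bar x),\ \bar y+\beta(\bar x-\iota(\bar x))\bigr),
\end{equation}
which gives the next take-off point.

\begin{lemma}\label{lem:spike} $($\textbf{Spike lemma}$)$
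Let $\Phi(x,y;\alpha)$ be the composition of $n$ flights and their jumps, defined on a compact set $Q$ of triples $(x,y,\alpha)$. There are $\eta,\delta>0$ and a change of coordinates $\Psi_\alpha$, smooth in $\alpha$ and as close to the identity as we wish, with the following property. For large $\gamma$, the $n$th return map $\Pi_\gamma$ of~\eqref{eq:spiking} to the half-plane $\{z=\delta e^{-\gamma\eta},\ x<1\}$ is defined at $\Psi_\alpha(x,y)$ for $(x,y,\alpha)\in Q$, and
\[
\Psi_\alpha^{-1}\circ\Pi_\gamma\circ\Psi_\alpha\to\Phi\quad\text{in }C^r(Q)\text{ as }\gamma\to\infty,\text{ for every }r.
\]
\end{lemma}

\begin{proof}
The hypotheses are open, so we may enlarge $Q$ to a compact neighborhood. A flight has $x=1$ only where $u$ is least. By compactness, for small $\eta$ the parts of the flights with $u\ge-\eta$ stay away from $x=1$. Let $\Psi_\alpha$ carry a take-off point along~\eqref{eq:flight} to the level $u=-\eta$. For small $\eta$, this is a diffeomorphism close to the identity near all the initial and final points. Choose $\delta>0$ such that $\varphi(x)\ge1+2\delta$ on all the parts with $u\ge-\eta$ that immediately precede or follow a jump.

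In~\eqref{eq:spiking}, put $u=\gamma^{-1}\ln(z/\delta)$, $H=\varphi(x)+z$ and $W=y+\beta x$. Then
\begin{equation}\label{eq:HW}
\dot u=x-1,\qquad \dot H=(1-1/x)F,\qquad \dot W=K+\beta F.
\end{equation}
We follow the solutions through three regions.

In the region $u\le-\eta$, the term $\gamma z=\gamma\delta e^{\gamma u}$ tends to zero with all its derivatives. The transition maps between the transversal crossings of $u=-\eta$ therefore converge in $C^r$ to those of~\eqref{eq:flight}.

In the region $-\eta\le u\le0$, take $u$ as the independent variable:
\[
\frac{\dd H}{\dd u}=\frac{F}{x},\qquad
\frac{\dd W}{\dd u}=\frac{K+\beta F}{x-1},\qquad
x=\varphi^{-1}(H-\delta e^{\gamma u}),\qquad y=W-\beta x.
\]
Here we use the branch $x>1$ before a jump, and the branch $x<1$ after it. Near the limiting solutions, $H-\delta e^{\gamma u}\ge1+\delta/2$, so both branches are smooth. Deleting the term $\delta e^{\gamma u}$ gives~\eqref{eq:flight}, and changes the right-hand sides by $O(e^{\gamma u})$ in the $C^r$ norm with respect to $(H,W,\alpha)$. This error has integral $O(1/\gamma)$. Gronwall's inequality, applied to the equations and their variational equations, gives $C^r$ convergence of the transition maps.

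In the region $u\ge0$, use the time $\gamma t$. The system is then a regular perturbation of $x'=-xz$, $z'=z(x-1)$, $W'=0$. The latter conserves $H$, and passes in finite time from $\{z=\delta,\ x>1\}$ to $\{z=\delta,\ x<1\}$, crossing both transversally. Hence the transition map tends in $C^r$ to the map that preserves $(H,W)$ and switches the branch. This is the jump~\eqref{eq:jump} in the coordinates $(\varphi(x),W)$.

Composing these finitely many transitions proves the lemma.
\end{proof}

\noindent
\textbf{Remark}. The half-plane is transversal to the flow, so $\Pi_\gamma$ is an embedding. If the values of $\Phi$ have positive coordinates, then so do those of $\Pi_\gamma$, for small $\eta$ and large $\gamma$. Compact invariant sets of $\Pi_\gamma$ then generate compact invariant sets of the CDS in $\mathbb{R}^3_{>}$.

\section{Examples}\label{sec:examples}
Let us first consider $\CS{A}$, the $(6,3)$ CDS
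\begin{equation}\label{eq:A}
\dot x=y-\gamma xz,\qquad \dot y=\alpha x^2-y,\qquad \dot z=\gamma xz-\gamma z,
\end{equation}
with the $(4,2)$ CRN
\[
2X\xrightarrow{\alpha}2X+Y,\qquad Y\xrightarrow{1}X,\qquad X+Z\xrightarrow{\gamma}2Z,\qquad Z\xrightarrow{\gamma}\varnothing.
\]
Its flights solve $\dot x=y$, $\dot y=\alpha x^2-y$, $\dot u=x-1$, and they keep $F=y$ positive. Its jump is $(\bar x,\bar y)\mapsto(\iota(\bar x),\bar y)$. For small $\alpha$, a flight is short if it takes off with $x+y>1$, and long if it takes off with $x+y<1$. A short flight produces the fold of the return map.

\begin{lemma}\label{lem:short} $($\textbf{Short flight}$)$
For $\alpha=0$ and $S>1$, let $(\bar x,\bar y)$ be the landing point of the flight from $(0,S)$, and let $m(S)=\iota(\bar x)+\bar y$. There is $S_*>1$ such that $m_*=m(S_*)\in(0,1)$, $m'(S_*)=0$ and $m''(S_*)>0$.
\end{lemma}

\begin{proof}
The flight is $x=S(1-e^{-t})$, $y=Se^{-t}$, $u=(S-1)t-x$. Its duration $T$ satisfies $1-1/S=(1-e^{-T})/T$, which is a decreasing diffeomorphism between $T\in(0,\infty)$ and $S\in(1,\infty)$. Since $\bar x+\bar y=S$ and $\bar y=Se^{-T}$, this relation can be written as
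\[
h(\bar x,\bar y):=\bar x+\bar y-\int_0^1(\bar x+\bar y)^{1-s}\,\bar y^{\,s}\,\dd s=1.
\]
Weighted geometric means are concave, so $h$ is convex. Moreover,
\[
h_{\bar x}=1-\int_0^1(1-s)e^{-Ts}\,\dd s>0,\qquad
h_{\bar y}=1-\int_0^12(1-s)\cosh(Ts)\,\dd s<0.
\]
Hence $\dd\bar x/\dd S=-h_{\bar y}/(h_{\bar x}-h_{\bar y})>0$, and we may use $\bar x$ as the parameter. Differentiating $h=1$ twice and using convexity gives $h_{\bar y}\,\dd^2\bar y/\dd\bar x^2\le0$, so $\dd^2\bar y/\dd\bar x^2\ge0$. As $\iota''>0$, it follows that $\dd^2m/\dd\bar x^2>0$.

As $T\to0$, we have $m>\bar y\to\infty$. As $T\to\infty$, we have $\bar x=1+1/T+O(T^{-2})$ and $\bar y=O(e^{-T})$. Thus $m\to1$, and $m<1/\bar x+\bar y<1$ for large $T$. Therefore $m$ attains an interior minimum $m_*\in(0,1)$. It is non-degenerate in $\bar x$, and hence in $S$.
\end{proof}

The long flights produce the stretching. We describe them in the variables $q=1/(x+y)$ and $\sigma=y/(x+y)$. We allow complex data, so that uniform estimates also control derivatives.

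\begin{lemma}\label{lem:long} $($\textbf{Long flight}$)$
Given $A>1$ and $U>0$, there are $c,C>0$ with the following property. Let $a\ge A$ and $\alpha_0>0$ satisfy $\varepsilon:=\alpha_0G(a)<c$. On the complex domain
\[
|\ln(q_0/a)|<c/a,\qquad |\sigma_0|<1/10,\qquad |u_0|<U,\qquad |\ln(\alpha/\alpha_0)|<c,
\]
there are holomorphic functions $\bar x,\bar y$ of $(q_0,\sigma_0,u_0,\alpha)$ such that
\begin{equation}\label{eq:long}
|\ln\bar x-g(\ln q_0)|\le C\varepsilon,\qquad
\left|\frac{\bar y}{\alpha\bar x^2}-1\right|\le C\varepsilon.
\end{equation}
For real data with $\sigma_0>0$ and $u_0\le0$, the solution of the flight equations through $(q_0,\sigma_0,u_0)$ lands at $(\bar x,\bar y)$.
\end{lemma}

The proof is given in Appendix~\ref{app:flight}. To leading order, a long flight sends $q_0$ to $\bar x=G(q_0)$. While $\bar y$ is negligible, the jump then sends $\bar x$ to $q_0=G(\bar x)$. Both steps iterate the same expanding map, and this leads to our main result.

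\begin{theorem}\label{thm:A} $($\textbf{Chaos in a $(6,3)$ CDS with a $(4,2)$ CRN}$)$
There are compact intervals $I\subset(0,1)$, arbitrarily close to $0$, such that for every sufficiently large $\gamma$, depending on $I$, system~\eqref{eq:A} has
\begin{enumerate}
\item[\emph{(i)}] a horseshoe in $\mathbb{R}^3_{>}$ for all $\alpha$ in a non-empty open subset of $I$;
\item[\emph{(ii)}] a strange attractor in $\mathbb{R}^3_{>}$ for all $\alpha$ in a subset of $I$ of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: scaling.} Define
\[
a_0=1/m_*,\qquad a_{j+1}=G(a_j),\qquad \Lambda_j=\Lambda(a_j),\qquad D_j=\Lambda_0\Lambda_1\cdots\Lambda_{j-1},\qquad D_0=1.
\]
By~\eqref{eq:iota}, $a_j$ increases to infinity, $\max(1,a_j/2)<\Lambda_j<a_j$, and $a_{j+1}\ge e^{a_j/2}\ge a_j^2$ for large $j$. Let $N$ be a large odd integer, and put $b=a_N$ and $D=D_N$. Then $a_{N-1}\le2\ln b$ and $a_{N-1}/2\le D\le a_0\cdots a_{N-1}=O(a_{N-1}^2)$. Hence, as $N\to\infty$,
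\begin{equation}\label{eq:sizes}
N=o(D),\qquad D=O(\ln^2b).
\end{equation}
Put $k=S_*^2m''(S_*)/(2m_*)$, $\rho=1/(2kD)$ and $\alpha_0=S_*/b^2$. Write the take-off point and the parameter as
\begin{equation}\label{eq:scaling}
x=w/b,\qquad y=S_*(1+\rho v),\qquad \alpha=\alpha_0(1+\rho\mu).
\end{equation}
Let $\Phi_N$ consist of one short flight and $(N+1)/2$ long flights, each followed by its jump. We claim that, on any fixed polydisc of $(v,w,\mu)\in\mathbb{C}^3$, the map $\Phi_N$ is defined and holomorphic for large $N$, and that in the coordinates~\eqref{eq:scaling}
\begin{equation}\label{eq:limit}
\Phi_N(v,w;\mu)\to(\mu-v^2,\,0)\quad\text{uniformly.}
\end{equation}
All constants below may depend on the polydisc, but not on $N$ or $j$.

\emph{Step 2: the short flight.} Start from $(x,y,\alpha)=(0,S_*,0)$. After the short flight and its jump, $x+y=m_*<1$ stays constant and $y$ decays. After a further fixed time $T_0$, we thus have $0<\sigma<1/20$ and $u<0$. Let $U$ exceed the value of $|u|$ at this time. The landing is transversal, so the state $(q_0,\sigma_0,u_0)$ reached in this way is holomorphic in $(x,y,\alpha)$ near $(0,S_*,0)$. For the data~\eqref{eq:scaling} and large $N$, it satisfies $|\sigma_0|<1/10$ and $|u_0|<U$. By Lemma~\ref{lem:short},
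\begin{equation}\label{eq:e0}
e_0:=\ln(q_0/a_0)=-k\rho^2v^2+O(\rho^3+1/b).
\end{equation}

\emph{Step 3: the long flights.} Write the values of $q_0$ at the starts of the successive long flights as $a_j\exp(e_j)$, $j=0,2,\ldots,N-1$. Write the values of $\bar x$ at their ends as $a_j\exp(e_j)$, $j=1,3,\ldots,N$. Suppose that $e_j$ is defined for some $j<N$, and that $a_j|e_j|$ is smaller than the constants $c$ of Lemmas~\ref{lem:iota} and~\ref{lem:long} for $A=a_0$.

If $j$ is even, then Lemma~\ref{lem:long} applies with $a=a_j$ and $\varepsilon=\alpha_0a_{j+1}\le S_*/b$. If $j$ is odd, then $j\le N-2$, and the jump gives
\[
q_0=\frac{G(\bar x)}{1+\bar yG(\bar x)},\qquad
\sigma_0=\frac{\bar yG(\bar x)}{1+\bar yG(\bar x)},\qquad u_0=0.
\]
By~\eqref{eq:long}, $\bar yG(\bar x)=O(\alpha_0a_j^2a_{j+1})=O(b^{-2}\ln^3b)$; in particular, $|\sigma_0|<1/10$. In both cases, Lemma~\ref{lem:iota} yields
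\begin{equation}\label{eq:rec}
e_{j+1}=g(\ln a_j+e_j)-g(\ln a_j)+O(1/b)=\Lambda_je_j+O(\Lambda_j|e_j|^2)+O(1/b).
\end{equation}

Let $d_j=e_j/D_j$. By~\eqref{eq:sizes} and~\eqref{eq:e0}, $|d_0|\le B/D^2$ for a constant $B$. Assume that $|d_i|\le2B/D^2$ for all $i\le j$, where $j<N$. For these $i$,
\[
|e_i|\le 2B/D,\qquad a_i|e_i|\le2D_{i+1}|d_i|\le4B/D.
\]
Thus~\eqref{eq:rec} holds for these $i$ when $N$ is large. Dividing it by $D_{i+1}\ge1$ gives $d_{i+1}-d_i=O(D^{-3}+1/b)=O(D^{-3})$. Summing, we find
\[
d_{j+1}-d_0=O(ND^{-3})=o(D^{-2}).
\]
This closes the induction. Consequently,
\[
e_N=De_0+o(1/D)=-\tfrac12\rho v^2+o(\rho).
\]

\emph{Step 4: the last jump.} The last landing point has $\bar x=b\exp(e_N)$. By~\eqref{eq:long} and Lemma~\ref{lem:iota}, the new take-off point has
\[
y=\alpha b^2\exp(2e_N)\bigl(1+O(1/b)\bigr)=S_*\bigl(1+\rho(\mu-v^2)+o(\rho)\bigr),\qquad
x=\iota(\bar x)=O(be^{-b/2}).
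\]
This proves~\eqref{eq:limit}.

\emph{Step 5: the flow.} By Cauchy's estimates,~\eqref{eq:limit} holds in every $C^r$ norm on real compact sets. Restrict $\mu$ to $[1,11]$, and use $v/\mu$ in place of $v$ as the first coordinate. The limit becomes $(1-\mu v^2,0)$. Fix a large $N$, and let $I$ be the corresponding range of $\alpha$ in~\eqref{eq:scaling}. By Lemma~\ref{lem:spike}, for all large $\gamma$, system~\eqref{eq:A} has a family of return maps that is as $C^r$-close to $(1-\mu v^2,0)$ on $[-4,4]^2\times[1,11]$ as we wish.

Theorem~\ref{thm:MV} now gives (ii). For (i), note that $f(v)=1-10v^2$ maps each of the intervals $\pm[0.1,0.5]$ onto $[-1.5,0.9]$, with $|f'|\ge2$. Hence Theorem~\ref{thm:CM} applies for $\mu$ near $10$. For real data, the new take-off point has $x,y>0$. By the remark after Lemma~\ref{lem:spike}, both invariant sets lie in $\mathbb{R}^3_{>}$.
\end{proof}

\noindent
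\textbf{Remark}. Part (i), which already refutes the $(6,3)$ and $(4,2)$ assertions of~\cite{PS}, does not depend on Theorem~\ref{thm:MV}.

\textbf{A unique and stable equilibrium}. System~\eqref{eq:A} has an equilibrium at the origin. A small inflow of $X$ removes it, and gives $\CS{B}$.

\begin{theorem}\label{thm:B}
Let $I$ be an interval constructed in \emph{Theorem~\ref{thm:A}}. For every sufficiently large $\gamma$, and then every sufficiently small $\kappa>0$, conclusions \emph{(i)} and \emph{(ii)} hold for the $(7,3)$ \emph{CDS}
\[
\dot x=\kappa+y-\gamma xz,\qquad \dot y=\alpha x^2-y,\qquad \dot z=\gamma xz-\gamma z.
\]
For every $\alpha\in I$, this system has exactly one equilibrium, and it is asymptotically stable.
\end{theorem}

\begin{proof}
For fixed $\gamma$, the return maps from Step 5 depend smoothly on $\kappa$. The hypotheses of Theorems~\ref{thm:CM} and~\ref{thm:MV} are open, so they hold for small $\kappa$.

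At an equilibrium, $\gamma xz=\kappa+\alpha x^2>0$. Hence $z\ne0$, and the equilibrium is $(1,\alpha,\omega/\gamma)$ with $\omega=\alpha+\kappa$. Its characteristic polynomial is
\[
\lambda^3+(1+\omega)\lambda^2+(\omega-2\alpha+\gamma\omega)\lambda+\gamma\omega.
\]
The Routh--Hurwitz condition reduces to $\gamma\omega^2>(1+\omega)(2\alpha-\omega)$. It holds for $\gamma\ge2/\alpha$, since then $\gamma\omega^2\ge2\omega>\alpha(1+\omega)\ge(1+\omega)(2\alpha-\omega)$.
\end{proof}

\textbf{Factorable equations}. An equation is called factorable in~\cite{PS} if its monomials have a common factor. All three equations of $\CS{C}$ are of this kind.

\begin{theorem}\label{thm:C}
For every sufficiently small $\beta>0$, then every sufficiently small $\alpha>0$, and then every sufficiently large $\gamma$, the $7$-monomial \emph{CDS}
\[
\dot x=x(\alpha x+y-\gamma z),\qquad \dot y=x(\beta\gamma z-y),\qquad \dot z=\gamma z(x-1)
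\]
has a horseshoe in $\mathbb{R}^3_{>}$.
\end{theorem}

\begin{proof}
This is~\eqref{eq:spiking} with $F=\alpha x^2+xy$ and $K=-xy$. Consider take-off points in a compact subset of $\{x_0,y_0>0,\ x_0+y_0<1\}$. In the time $\dd\tau=x\,\dd t$, the flight is
\[
x=Pe^{\alpha\tau}-\frac{y_0e^{-\tau}}{1+\alpha},\qquad y=y_0e^{-\tau},\qquad \frac{\dd u}{\dd\tau}=1-\frac1x,\qquad P=x_0+\frac{y_0}{1+\alpha}.
\]
Since $x\ge x_0e^{\alpha\tau}$, the difference $1/x-e^{-\alpha\tau}/P$ and its first derivatives in $(x_0,y_0)$ are $O(e^{-\tau})$. Put $\theta=\alpha\tau$. As $\alpha\to0$, it follows that
\[
\alpha u\to\theta-\frac{1-e^{-\theta}}{x_0+y_0}
\]
in $C^1$ with respect to $(\theta,x_0,y_0)$, locally in $\theta>0$. The limit has one positive zero, which is simple. At this zero, $x=(x_0+y_0)e^\theta$ satisfies $\varphi(1/x)=\varphi(1/(x_0+y_0))$. Hence the landing point converges in $C^1$ to $(G(1/(x_0+y_0)),0)$.

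Parametrize take-off points as the images of $(e^v,\zeta w)$ under the jump~\eqref{eq:jump}, where $\zeta>0$ is small. Then $x_0+y_0=p(e^v)+\zeta w$, where
\[
p(x)=(1-\beta)\iota(x)+\beta x.
\]
Let $f(x)=G(1/p(x))$. Take $\zeta$ small, and then $\alpha$ small. One flight and its jump are then as $C^1$-close as we wish to $(v,w)\mapsto(\ln f(e^v),0)$, for $|w|\le1$ and for $e^v$ in any given compact set on which $p<1$. By Lemma~\ref{lem:spike} and the remark after it, it remains to check the hypotheses of Theorem~\ref{thm:CM} for $f$ in the coordinate $\ln x$.

Let $J_0=[\beta^{-1/2},1/(2\beta)]$ and $J_1=[G(3),\frac12\ln(1/\beta)]$. We have $xp'=\beta x-(1-\beta)\iota\Lambda$. By~\eqref{eq:iota}, uniformly as $\beta\to0$,
\[
p\sim\beta x,\quad xp'/p\to1\quad\text{on }J_0,\qquad\qquad
p\sim\iota,\quad xp'/p\sim-\Lambda\quad\text{on }J_1.
\]
Thus $p\le2/3$ on both intervals. Since $\inf_{s\ge3/2}\Lambda(s)>1$, for small $\beta$ we obtain
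\[
|xf'/f|=\Lambda(1/p)\,|xp'/p|>1\quad\text{on }J_0\cup J_1.
\]
At the endpoints, $f(1/(2\beta))\to G(2)<G(3)$, and $f(G(3))$ stays bounded. At the other two endpoints $p\le\beta^{1/3}$, so $f\ge G(\beta^{-1/3})>1/\beta$. Hence the interior of $f(J_0)$ contains $J_0\cup J_1$, and the interior of $f(J_1)$ contains $J_0$.
\end{proof}

\section{Discussion}\label{sec:discussion}
By Theorems~\ref{thm:lower} and~\ref{thm:A}, chaos in three species requires exactly $6$ monomials and exactly $4$ reactions. Both minima are attained by one system with only $3$ quadratic monomials and $2$ quadratic reactions. The consequences for the problems of~\cite{PS} are as follows.
\begin{itemize}
\item Problem 5.3 holds in its explicit form, in which there are no constant or linear monomials.
\item Problem 5.4 is false.
\item Problem 5.5 is false for $(6,3)$ CDSs.
\item Problem 5.6 is true for at most $3$ reactions, and false for $(4,2)$ CRNs.
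\item Problem 5.7 is false as far as the unstable equilibrium is concerned.
\end{itemize}

Our proofs use widely separated rate coefficients and narrow intervals of $\alpha$, which may explain why the search in~\cite{PS} did not find $\CS{A}$. They give no explicit thresholds, and they do not cover the numerical examples of~\cite{PS}. In particular, the label $(7,2)$ found there is not comparable with $(6,3)$, and still rests on numerical evidence.

The only labels that could improve on $(6,3)$ are $(6,2)$ and $(6,1)$, and the only one that could improve on $(4,2)$ is $(4,1)$. We have not decided these cases of~\cite[Problems 5.1, 5.5 and 5.6]{PS}.

\begin{problem}
Determine whether a $(6,2)$ or $(6,1)$ \emph{CDS}, or a three-species \emph{CRN} with a single quadratic reaction, can have a chaotic set in $\mathbb{R}^3_{\ge}$.
\end{problem}

The common factor in the second equation of $\CS{C}$ is $x$ rather than $y$, so this system is not of Lotka--Volterra form.

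\begin{problem}
Determine whether a three-dimensional Lotka--Volterra system with at most $7$ monomials can have a chaotic set in $\mathbb{R}^3_{\ge}$.
\end{problem}

\appendix
\section{Appendix: Proof of Lemma~\ref{lem:long}}\label{app:flight}
In the variables $q=1/(x+y)$ and $\sigma=y/(x+y)$, the flight equations of $\CS{A}$ read
\[
\dot q=-\alpha(1-\sigma)^2,\qquad \dot\sigma=-\sigma+\frac{\alpha}{q}(1-\sigma)^3,\qquad \dot u=\frac{1-\sigma}{q}-1.
\]
With $q$ as the independent variable, they become
\begin{equation}\label{eq:qform}
\alpha\frac{\dd\sigma}{\dd q}=\frac{\sigma}{(1-\sigma)^2}-\frac{\alpha}{q}(1-\sigma),\qquad
\alpha\frac{\dd u}{\dd q}=\frac{1}{(1-\sigma)^2}-\frac{1}{q(1-\sigma)}.
\end{equation}
In this appendix, $b=G(a)>a$, so that $\varepsilon=\alpha_0b$. Implied constants depend only on $A$ and $U$. Fix a small $c_1>0$, and let $\Omega=\{q:|\ln(bq)|\le c_1\}$. Take $c$ much smaller than $c_1$. By Lemma~\ref{lem:iota}, the point $q_*=\iota(q_0)=\exp(-g(\ln q_0))$ satisfies $|\ln(bq_*)|\le c_1/2$. By analytic continuation, $\varphi(q_*)=\varphi(q_0)$.

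For $q_1\in\Omega$, we solve~\eqref{eq:qform} along the straight segment from $q_0$ to $q_1$. We have $\operatorname{Re}(q_0-q_1)\ge(A-1)/2$ and $\operatorname{Im}(q_0-q_1)=O(c_1)$. The segment can therefore be written as
\[
q=q_0-\alpha e^{i\theta}s,\qquad 0\le s\le s_1,\qquad |\theta|\le\tfrac1{10},\qquad s_1\ge\frac{A-1}{4\alpha_0}.
\]
Along it, $\operatorname{Re}q$ decreases at a rate of at least $|\alpha|/2$, and stays in $[1/(2b),2a]$.

\textbf{Estimate of $\sigma$}. For $|\sigma|\le1/5$, we have $\operatorname{Re}\bigl(e^{i\theta}(1-\sigma)^{-2}\bigr)\ge1/2$. The upper derivative of $|\sigma|$ with respect to $s$ is then at most $-|\sigma|/2+2|\alpha|/\operatorname{Re}q$. Since $\operatorname{Re}q$ decreases,
\begin{equation}\label{eq:sigma}
|\sigma(s)|\le\frac{e^{-s/2}}{10}+\frac{4|\alpha|}{\operatorname{Re}q(s)}.
\end{equation}
The right-hand side is at most $1/10+O(\varepsilon)<1/5$. Hence the solution exists along the whole segment, and its final value is holomorphic in $q_1$ and in the data.

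The difference $\xi=\sigma-\alpha/q$ satisfies
\[
\frac{\dd\xi}{\dd s}=-e^{i\theta}\xi+O\bigl(|\sigma|^2+|\alpha/q|^2\bigr)=-e^{i\theta}\xi+O(e^{-s}+\varepsilon^2).
\]
Variation of constants gives $\xi(s_1)=O(e^{-s_1/2}+\varepsilon^2)$. By the lower bound on $s_1$, we have $e^{-s_1/2}=O(\alpha_0^2)=O(\varepsilon^2)$. Thus
\begin{equation}\label{eq:sigma1}
\sigma(s_1)=\frac{\alpha}{q_1}\bigl(1+O(\varepsilon)\bigr).
\end{equation}

\textbf{Estimate of $u$}. The second equation of~\eqref{eq:qform} has the form $\alpha\,\dd u/\dd q=\varphi'(q)+O\bigl(|\sigma|(1+1/|q|)\bigr)$. Hence
\[
\alpha u(q_1)=\varphi(q_1)-\varphi(q_*)+E(q_1),
\]
where, by~\eqref{eq:sigma},
\[
|E|=O\left(\alpha_0U+\alpha_0b\int_0^\infty e^{-s/2}\,\dd s+\alpha_0\int_{1/(2b)}^{2a}\Bigl(\frac1r+\frac1{r^2}\Bigr)\dd r\right)=O(\varepsilon).
\]

\textbf{The landing point}. The set $\Omega$ is a disc in the variable $\ln q$. On it, $\dd\varphi/\dd\ln q=q-1$ has real part at most $-c_2$, where $c_2=(1-1/A)/2$. Hence
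\[
|\varphi(q_1)-\varphi(q_*)|\ge c_2|\ln(q_1/q_*)|\qquad\text{for }q_1\in\Omega.
\]
On the boundary of $\Omega$, the right-hand side is at least $c_1c_2/2$, which exceeds $|E|$ if $c$ is small. By Rouch\'e's theorem, $u$ has exactly one zero $q_1$ in $\Omega$. This zero is simple, so it is holomorphic in the data, and it satisfies $\ln(q_1/q_*)=O(\varepsilon)$. Put
\[
\bar x=\frac{1-\sigma(s_1)}{q_1},\qquad \bar y=\frac{\sigma(s_1)}{q_1}.
\]
Then~\eqref{eq:long} follows from~\eqref{eq:sigma1}.

For real data, $q_1$ is real by uniqueness. The solution along the segment is then real, and $t$ increases as $q$ decreases. If $\sigma_0>0$ and $u_0\le0$, then $\ddot u=y>0$, so $u$ has only one zero at positive times. Hence $(\bar x,\bar y)$ is the landing point. \qed

\begin{thebibliography}{99}
\bibitem{Lorenz} Lorenz, E. N., 1963. Deterministic nonperiodic flow. J. Atmos. Sci., 20: 130--141.

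\bibitem{Rossler} R\"ossler, O. E., 1976. An equation for continuous chaos. Phys. Lett. A, 57: 397--398.

\bibitem{Sprott} Sprott, J. C., 1997. Simplest dissipative chaotic flow. Phys. Lett. A, 228: 271--274.

\bibitem{Janos} \'Erdi, P., T\'oth, J. Mathematical Models of Chemical Reactions. Manchester University Press, 1989.

\bibitem{WR} Willamowski, K. D., R\"ossler, O. E., 1980. Irregular oscillations in a realistic abstract quadratic mass action system. Z. Naturforsch., 35a: 317--318.

\bibitem{Plesa} Plesa, T., 2025. Chemical systems with chaos. arXiv:2511.15554.

\bibitem{PS} Plesa, T., Sprott, J. C., 2026. Simple chemical systems with chaos. arXiv:2601.02787.

\bibitem{DMS} De Maesschalck, P., Schecter, S., 2016. The entry--exit function and geometric singular perturbation theory. J. Differential Equations, 260: 6697--6715.

\bibitem{Hsu} Hsu, T.-H., 2019. Number and stability of relaxation oscillations for predator-prey systems with small death rates. SIAM J. Appl. Dyn. Syst., 18: 33--67.

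\bibitem{HsuRuan} Hsu, T.-H., Ruan, S., 2021. Relaxation oscillations and the entry-exit function in multidimensional slow-fast systems. SIAM J. Math. Anal., 53: 3717--3758.

\bibitem{PT} Palis, J., Takens, F. Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations. Cambridge University Press, 1993.

\bibitem{MV} Mora, L., Viana, M., 1993. Abundance of strange attractors. Acta Math., 171: 1--71.

\bibitem{Viana} Viana, M., 1993. Strange attractors in higher dimensions. Bol. Soc. Brasil. Mat., 24: 13--62.

\bibitem{Wiggins} Wiggins, S. Global Bifurcations and Chaos: Analytical Methods. Springer, 1988.

\bibitem{BC} Benedicks, M., Carleson, L., 1991. The dynamics of the H\'enon map. Ann. of Math., 133: 73--169.

\bibitem{BB} Banaji, M., Boros, B., 2023. The smallest bimolecular mass action reaction networks admitting Andronov--Hopf bifurcation. Nonlinearity, 36: 1398.
\end{thebibliography}
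\end{document}
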